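\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\rfw}{r_{\rm FW}}
\newcommand{\rfoc}{r_{\rm foc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{\Large Domains and Error Bounds for Fermi-Walker Coordinate Transformations}

\vspace{4mm}
\parbox{11cm}{\small We give the transformations to and from Fermi-Walker coordinates to all orders, with explicit remainder bounds and, for analytic data, explicit domains of convergence. The bounds in one direction are optimal at every order. We also prove that, in the absence of closed timelike curves, the coordinates exist along an entire timelike path in a tube whose radius is an explicit function of acceleration, curvature and injectivity radius. This radius is optimal for large accelerations.}
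\vspace{6mm}

\textbf{1. Introduction}

An observer who carries a clock and three gyroscopes labels nearby events most naturally by Fermi-Walker coordinates \cite{synge}. In practice these labels are computed from some other chart by a truncated series. To apply the result to a system of finite size, such as a star or an interferometer, one must know that the system lies where the coordinates exist, and how large the discarded terms are.

For general spacetimes, Klein and Collas \cite{KC08} found the Taylor expansion of the transformation from Fermi-Walker coordinates to a given, or \textit{a priori}, chart to all orders. They wrote out the reverse transformation to third order, using connection coefficients of the Fermi-Walker chart. Their formulas hold in an unspecified neighborhood of the path. They left two problems open: to bound the truncation errors, and to bound from below the radius of the tube on which the coordinates are valid.

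Several estimates bear on these problems. Nesterov \cite{nesterov} gave order-of-magnitude conditions for validity. Hoegl, Hofmann and Koegler \cite{HHK} estimate the size of a normal patch by comparing retained terms of the metric expansion with finitely many omitted ones. Assuming that the quadratic approximation to the metric applies, Perche \cite{perche} obtained the approximate radius $\inf 1/(|a|+\sqrt{\lambda_R})$, where $a$ is the acceleration and $\lambda_R$ is the largest positive eigenvalue of $-R_{0i0j}$. Chen and LeFloch \cite{CL} proved a lower bound for the injectivity radius at a single event. Their theorem does not address whether the rest spaces of different events on a path intersect.

More is known for special geometries. Exact charts have been constructed for certain geodesic observers in de Sitter, G\"odel, anti-de Sitter and Robertson-Walker spacetimes \cite{CM,KC10,KR}. For weak plane gravitational waves, Fermi coordinates have been continued to distances beyond a wavelength \cite{marzlin,nesterov,rakhmanov}.

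We know of no rigorous solution of either problem for a general path, and we give one for each here. Theorem 3 expresses every coefficient of both transformations through the \textit{a priori} connection and the acceleration. Theorem 4 bounds each remainder by the remainder of an explicit scalar function. For the direction treated to all orders in \cite{KC08}, a single example attains the bound at every order. Theorems 1 and 2 show that, if there are no closed timelike curves, the coordinates are valid along the whole path out to the distance
\begin{equation}\label{main}
\iota\,\min\Big\{\arctan\frac{1}{a_*\iota},\ \frac25\Big\}.
\end{equation}
Here $a_*=\sup|a|$, and $\iota$ is a common lower bound for the curvature radius and the injectivity radius, defined in Section 4. No derivatives of the curvature or acceleration enter, and Eq.~\eqref{main} cannot be improved when $a_*\iota\geq\cot(2/5)$. The main new step is the proof that distinct rest spaces are disjoint, which uses the causal structure.

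Section 2 fixes notation. Section 3 determines where the Jacobian is nonsingular, and Section 4 where the coordinates are one-to-one. Section 5 contains the transformation formulas and error bounds. Examples, including those that establish optimality, are in Section 6, and Section 7 lists the remaining questions.

\textbf{2. Fermi-Walker coordinates}

Let $M$ be a smooth, time-oriented, four-dimensional spacetime with metric $\langle\cdot,\cdot\rangle$ of signature $(-,+,+,+)$. We put $R(V,W)=[\nabla_V,\nabla_W]-\nabla_{[V,W]}$ and
\[
\sec(V,W)=\frac{\langle R(V,W)W,V\rangle}{\langle V,V\rangle\langle W,W\rangle-\langle V,W\rangle^2}.
\]
We write $p\ll p'$ if a future-directed timelike curve runs from $p$ to $p'$. The spacetime is \textit{chronological} if $p\ll p$ never occurs. A set is \textit{causally convex} if it contains every causal curve whose endpoints it contains.

Let $\sigma:I\to M$ be a smooth future-directed timelike path, parameterized by proper time $\tau$ on an open interval that may be infinite. A Fermi-Walker tetrad is an orthonormal frame with $e_0=\sigma'$ and
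\begin{equation}\label{FW}
\nabla_{e_0}e_0=a^Ke_K,\qquad \nabla_{e_0}e_K=a^Ke_0 .
\end{equation}
The indices $K,L$ run over $1,2,3$, and $A$ runs over $0,1,2,3$. Elements of $\mathbb R^4$ are written $X=(T,x)$ with $x\in\mathbb R^3$. The dot product and $|\cdot|$ are Euclidean, and $e_0$ also denotes $(1,0,0,0)$. Define
\[
\Exp(\tau,X)=\exp_{\sigma(\tau)}\big(X^Ae_A(\tau)\big),\qquad \Phi(\tau,x)=\Exp(\tau,(0,x)).
\]
Fermi-Walker coordinates are the inverse of $\Phi$. Let $\rfoc$ be the largest $r\in[0,\infty]$ such that $\Phi$ is defined and has nonsingular Jacobian on $I\times\{|x|<r\}$. Let $\rfw\leq\rfoc$ be the largest $r$ for which $\Phi$ is also injective there. Thus $\rfw$ is the radius of the largest tube on which the coordinates form a chart.

Along the geodesic $\gamma(s)=\Exp(\tau,sX)$, $0\leq s\leq1$, we identify vectors with their components in the parallel transport $E_A(s)$ of the tetrad. We call $\gamma$ \textit{normal} if $T=0$, in which case its length is $|x|$. Let $\cA(s)$ be the matrix of $V\mapsto R(V,\gamma')\gamma'$. By Eq.~\eqref{FW}, a variation $(\delta\tau,\delta X)$ displaces the endpoint of $\gamma$ by $J(1)$, where
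\begin{equation}\label{jac}
J''+\cA J=0,\qquad J(0)=\delta\tau\,e_0,\qquad J'(0)=\delta X+\delta\tau\,\Lambda X,
\end{equation}
and $\Lambda=\Lambda(\tau)$ is the linear map $\Lambda(T,x)=(a\cdot x,\,Ta)$.

\textbf{3. The Jacobian}

Let $c(s)$ solve $c''+\kappa c=0$ with $c(0)=1$ and $c'(0)=-a_*$, where $a_*=\sup_I|a|$ is assumed finite in this section. The first positive zero of $c$ is
\[
\ell(\kappa,a_*)=
\begin{cases}
\kappa^{-1/2}\arctan(\sqrt\kappa/a_*), & \kappa>0,\\
1/a_*, & \kappa=0,\\
|\kappa|^{-1/2}\operatorname{artanh}(\sqrt{|\kappa|}/a_*), & -a_*^2<\kappa<0,\\
\infty, & \kappa\leq-a_*^2,
\end{cases}
\]
with $1/0=\infty$. For $\lambda\leq0$ we read $\pi/\sqrt\lambda$ as $\infty$.

In Riemannian geometry, focal points are located by comparison with such a function \cite{warner}. Along a spacelike geodesic in spacetime the matrix $\cA$ is not symmetric, and the theory is different \cite{kupeli,helfer}. We use the device of Hartman and Wintner \cite{HW} of passing to the symmetric part.

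\textbf{Theorem 1}. Suppose that all normal geodesics of length less than $r_0$ exist, and that along them
\[
\sec(E_0,\gamma')\leq\kappa,\qquad \sec(V,\gamma')\leq\lambda
\]
for every nonzero $V=V^KE_K$ orthogonal to $\gamma'$. Then
\[
\rfoc\geq\min\{r_0,\ \ell(\kappa,a_*),\ \pi/\sqrt\lambda\}.
\]

\textbf{Proof.} The Jacobian is nonsingular at $x=0$. Let $d=|x|>0$ be less than the stated minimum, and let $(\delta\tau,\delta x)$ lie in the kernel of the Jacobian at $(\tau,x)$. Reparameterize $\gamma$ by arc length on $[0,d]$. The Jacobi field $J=(j,\vec J)$ of Eq.~\eqref{jac} then satisfies
\[
\vec J(0)=0,\qquad j'(0)=(a\cdot x/d)\,j(0),\qquad J(d)=0 .
\]
The function $\langle J,\gamma'\rangle$ is affine in $s$ and vanishes at both ends, so $\vec J$ is orthogonal to $\gamma'$.

The symmetries of the curvature tensor give $\cA^0{}_K=-\cA^K{}_0$. The mixed terms therefore cancel in the Euclidean product:
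\[
J\cdot\cA J=\cA^0{}_0\,j^2+\cA^K{}_L\,J^KJ^L\leq\kappa j^2+\lambda|\vec J|^2 .
\]
Integrating $J\cdot(J''+\cA J)=0$ by parts now gives
\begin{equation}\label{index}
0\geq\Big[\int_0^d(j'^2-\kappa j^2)\,ds-a_*j(0)^2\Big]+\int_0^d\big(|\vec J'|^2-\lambda|\vec J|^2\big)ds .
\end{equation}
Since $c>0$ on $[0,d]$, we may write $j=c\eta$. Then $j'^2-\kappa j^2=c^2\eta'^2+(cc'\eta^2)'$, so the bracket equals $\int c^2\eta'^2ds$. As $\eta(d)=0$, this is positive unless $j\equiv0$. By Wirtinger's inequality, the last integral in Eq.~\eqref{index} is at least $(\pi^2/d^2-\lambda)\int|\vec J|^2ds$, which is positive unless $\vec J\equiv0$. Hence $J\equiv0$ and $(\delta\tau,\delta x)=0$. $\blacksquare$

\textbf{Remark 1}. For $\kappa\geq0$, the inequality $\arctan z\geq z/(1+z)$ gives $\ell(\kappa,a_*)\geq1/(a_*+\sqrt\kappa)$. This is the expression in \cite{perche}, with the curvature now bounded along the normal geodesics and not only on $\sigma$.

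\textbf{4. The domain of the coordinates}

A nonsingular Jacobian does not prevent two rest spaces from meeting. To exclude this, we fix an event $p$ and follow its Riemann normal coordinates as the observer moves.

Suppose that the endpoints of the geodesic belonging to $(\tau,X)$ are not conjugate. There is then a unique Jacobi field with $J(0)=e_0$ and $J(1)=0$, and it depends smoothly on $(\tau,X)$. Put
\begin{equation}\label{Q}
H(\tau,X)=-(J^0)'(0),\qquad Q(\tau,X)=H(\tau,X)+a(\tau)\cdot x .
\end{equation}
The function $f$ below is Synge's world function \cite{synge} between $\sigma(\tau)$ and $p$.

\textbf{Lemma 1}. Let $r\leq\rfoc$, and suppose that no normal geodesic of length less than $r$ has conjugate endpoints.

(i) $Q(\tau,(0,x))>0$ for $|x|<r$.

(ii) Let $X(\tau)=(T(\tau),x(\tau))$ be a smooth solution of $\Exp(\tau,X(\tau))=p$ on an interval $W$, none of whose geodesics has conjugate endpoints. Put $f=\frac12(|x|^2-T^2)$. Then
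\begin{equation}\label{ode}
T'=-Q,\qquad f'=T .
\end{equation}
(iii) If in addition $T(\tau_1)=0$ and $|x(\tau_1)|<r$, then on $W$ we have $T>0$ for $\tau<\tau_1$ and $T<0$ for $\tau>\tau_1$.

\textbf{Proof.} (i) If $Q(\tau,(0,x))=0$, the field $J$ has $J'(0)=(a\cdot x,\delta x)$ for some $\delta x$. By Eq.~\eqref{jac}, $(1,\delta x)$ then lies in the kernel of the Jacobian of $\Phi$. So $Q$ has no zero with $|x|<r$. It is continuous and equals $1$ at $x=0$.

(ii) The variation field of this family of geodesics has $J(0)=e_0$ and $J(1)=0$, and Eq.~\eqref{jac} gives $J'(0)=X'+\Lambda X$. The time component is $T'=-Q$. Since $\langle\Lambda X,X\rangle=0$, we have $f'=\langle J'(0),X\rangle$. This is the slope of the affine function $\langle J,\gamma'\rangle$, which equals $-T$ at $s=0$ and $0$ at $s=1$.

(iii) By (i) and (ii), $T'(\tau_1)<0$. Suppose that $T$ has a first zero $\tau_3>\tau_1$. Then $f$ decreases on $[\tau_1,\tau_3]$, so
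\[
|x(\tau_3)|^2=2f(\tau_3)<2f(\tau_1)<r^2 .
\]
Hence $T'(\tau_3)<0$, which is impossible because $T$ reaches zero from below. The argument for $\tau<\tau_1$ is symmetric. $\blacksquare$

Some hypothesis on the size of spacetime is needed, since a flat spacetime may have a very small torus as its space. We call $\iota>0$ a \textit{regularity scale} for $\sigma$ if the following hold for every $\tau\in I$:
\begin{itemize}
\item $\Exp(\tau,\cdot)$ is defined on $\{|X|<\iota\}$ and is a diffeomorphism onto its image;
\item $|\cA(s)V|\leq\iota^{-2}|X|^2|V|$ for $|X|<\iota$, $0\leq s\leq1$ and all $V$.
\end{itemize}
The first condition says that the injectivity radius in the sense of \cite{CL} is at least $\iota$. The second holds if the Euclidean norm of the curvature tensor in the frames $E_A$ is at most $\iota^{-2}$. Corollary 4 below obtains a regularity scale directly from \textit{a priori} connection coefficients.

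\textbf{Theorem 2}. (a) If $M$ is chronological and $\iota$ is a regularity scale for $\sigma$, then
\[
\rfw\geq\min\{\rfoc,\ 2\iota/5\}.
\]
In particular, $\rfw=\rfoc$ whenever $\rfoc\leq2\iota/5$.

(b) Let $r\leq\rfoc$. Suppose that, for each $p$, the map $\exp_p$ is a diffeomorphism from an open set $U_p\subset T_pM$ onto a causally convex set. Suppose also that $U_p$ contains $-\gamma'(1)$ for every normal geodesic $\gamma$ of length less than $r$ ending at $p$. Then $\rfw\geq r$.

\textbf{Proof.} (a) Rescale so that $\iota=1$. Put $r=\min\{\rfoc,2/5\}$, which we may assume positive. No geodesic with $|X|<1$ has conjugate endpoints, so Lemma 1 applies.

\textit{Step 1: bounds on $H$ and $a$.} For $|X|<1$, the field $J$ in Eq.~\eqref{Q} satisfies
\[
J(s)=(1-s)e_0+\int_0^1\mathcal G(s,s')\cA(s')J(s')\,ds',
\]
where $\mathcal G(s,s')=\min(s,s')(1-\max(s,s'))$. Let $m=\sup_{s<1}|J(s)|/(1-s)$, which is finite. Since
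\[
\int_0^1\mathcal G(s,s')(1-s')\,ds'=\frac{s(1-s)(2-s)}6\leq\frac{1-s}6,
\]
we have $m\leq1+m/6$, that is, $m\leq6/5$. Taylor's formula and $J(1)=0$ give
\begin{equation}\label{Hint}
J'(0)=-e_0+\int_0^1(1-s)\cA J\,ds,
\end{equation}
and therefore
\begin{equation}\label{H}
|H-1|\leq\tfrac13m|X|^2\leq\tfrac25|X|^2 .
\end{equation}
If $a(\tau)\neq0$, let $x\to-ra/|a|$ in Lemma 1(i). It follows that, for every $\tau$,
\begin{equation}\label{ar}
|a(\tau)|\,r\leq1+\tfrac25r^2\leq1.064 .
\end{equation}

\textit{Step 2: $X$ stays away from the boundary of the unit ball while $f\geq0$.} Fix $p=\Phi(\tau_1,x_1)$ with $|x_1|<r$. The map $(\tau,X)\mapsto(\tau,\Exp(\tau,X))$ is an injective local diffeomorphism on $I\times\{|X|<1\}$. So the set $O$ of times at which $\Exp(\tau,X)=p$ has a solution with $|X|<1$ is open, and on $O$ that solution $X(\tau)$ is unique and smooth.

Let $W_1$ be the component of $O$ containing $\tau_1$. By Lemma 1, $f$ decreases as $\tau$ moves away from $\tau_1$ in $W_1$. Hence $W_1^+=\{\tau\in W_1:f\geq0\}$ is an interval containing $\tau_1$.

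Put $q=|x|$. On $W_1^+\setminus\{\tau_1\}$ we have $q\geq|T|>0$, and so $|X|^2\leq|X|\leq\sqrt2\,q$. Differentiating $q^2=2f+T^2$ gives $qq'=T(1-Q)$. By Eqs.~\eqref{H} and \eqref{ar},
\[
|q'|\leq|T|\Big(\frac{2\sqrt2}5+\frac{1.064}r\Big).
\]
The integral of $|T|$ between $\tau_1$ and $\tau\in W_1^+$ equals $f(\tau_1)-f(\tau)$, which is at most $r^2/2$. Thus, on $W_1^+$,
\begin{equation}\label{conf}
q\leq1.532\,r+\frac{\sqrt2}5r^2<1.65\,r,\qquad |X|\leq\sqrt2\,q<0.94 .
\end{equation}

\textit{Step 3: a second preimage produces a closed timelike curve.} Suppose that also $p=\Phi(\tau_2,x_2)$ with $|x_2|<r$. If $\tau_2=\tau_1$, then $x_2=x_1$ by the definition of $\iota$. Otherwise we may take $\tau_1<\tau_2$. Since $T$ has only one zero in $W_1$, the component $W_2$ of $O$ containing $\tau_2$ is different from $W_1$ and lies after it. The right endpoint $\beta$ of $W_1$ therefore belongs to $I\setminus O$.

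If $f\geq0$ throughout $[\tau_1,\beta)$, then by Eq.~\eqref{conf} $X(\tau)$ has a limit point in the open unit ball as $\tau\to\beta$. This would put $\beta$ in $O$. So there is $\tau_1'\in W_1$ with $f<0$ and $T<0$. The vector $X(\tau_1')$ is timelike and past-directed, which means that $p\ll\sigma(\tau_1')$. The same argument, run backward from $\tau_2$, gives $\tau_2'\in W_2$ with $\sigma(\tau_2')\ll p$. Since $\tau_1'<\tau_2'$,
\[
p\ll\sigma(\tau_1')\ll\sigma(\tau_2')\ll p,
\]
contrary to chronology.

(b) Since $\exp_p$ is regular on $U_p$, Lemma 1 applies. Suppose that $p=\Phi(\tau_1,x_1)=\Phi(\tau_2,x_2)$ with $|x_1|,|x_2|<r$. If $\tau_1=\tau_2$, injectivity of $\exp_p$ gives $x_1=x_2$. If $\tau_1<\tau_2$, causal convexity places $\sigma([\tau_1,\tau_2])$ in $\exp_p(U_p)$. The geodesics $s\mapsto\exp_p((1-s)\exp_p^{-1}\sigma(\tau))$ then form a family as in Lemma 1(ii), with $T(\tau_1)=T(\tau_2)=0$. This contradicts Lemma 1(iii). $\blacksquare$

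Applying Theorem 1 with $r_0=\iota$ and $\kappa=\lambda=\iota^{-2}$ gives the bound announced in the Introduction.

\textbf{Corollary 1}. Under the assumptions of Theorem 2(a), $\rfw$ is at least the quantity in Eq.~\eqref{main}.

The proof also gives a convergent formula for the Fermi-Walker coordinates of every event in the tube, in terms of its Riemann normal coordinates $(T(\tau),x(\tau))$. No analyticity is needed.

\textbf{Corollary 2}. Under the same assumptions, let $p$ and $W_1^+$ be as in Step 2. For any $t_0\in W_1^+$, the sequence $t_{j+1}=t_j+\frac14T(t_j)$ is monotone, and $(t_j,x(t_j))$ converges to the Fermi-Walker coordinates $(\tau_1,x_1)$ of $p$.

\textbf{Proof.} Eqs.~\eqref{H}--\eqref{conf} give $Q\leq1.4+(1.064)(1.65)<4$ on $W_1^+$. By Lemma 1, $T(\tau)/4$ therefore lies between $0$ and $\tau_1-\tau$. So $t_j$ moves toward $\tau_1$ without passing it. Its limit is a zero of $T$, and the only zero is $\tau_1$. $\blacksquare$

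\textbf{Remark 2}. The injectivity assumption may be replaced by a volume bound. Suppose that $\Exp(\tau,\cdot)$ is defined for $|X|<r_0$, and that the curvature tensor has norm at most $r_0^{-2}$ there in the frames $E_A$. Theorem 1.1 of \cite{CL} states that the injectivity radius is then at least $c_0r_0^{-3}v(\tau)$, where $c_0>0$ is an absolute constant and $v(\tau)$ is the volume of the image of $\{|X|<c_0r_0\}$. Hence $\min\{r_0,c_0r_0^{-3}\inf v\}$ is a regularity scale if it is positive.

\textbf{5. Transformation of coordinates}

Fix $\tau_0\in I$ and an \textit{a priori} chart $y^\beta$ near $\sigma(\tau_0)$. With $e^A_\beta$ the dual tetrad, make the affine substitution
\begin{equation}\label{w}
w^A=e^A_\beta(\tau_0)\big(y^\beta-y^\beta(\sigma(\tau_0))\big).
\end{equation}
Let $\Gamma(w)$ denote the connection coefficients in these coordinates, regarded as a bilinear map on $\mathbb R^4$. They are the \textit{a priori} coefficients contracted with constant matrices. In this section we write $X=(h,x)$, and $F(X)$ denotes the $w$-coordinates of $\Phi(\tau_0+h,x)$. The local inverse $G$ of $F$ is the transformation to Fermi-Walker coordinates. Theorem 3 of \cite{KC08} expands $F(0,x)$, and Theorem 2 of \cite{KC08} expands $G$ on the hyperplane of constant $y^0$.

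We first obtain the coefficients by combining two classical tools, Lie series and inversion by trees (for the latter see \cite{BCW}). On the space of triples $(\tau,w,E)$, with $E$ a $4\times4$ matrix, define two vector fields by their components:
\begin{align*}
\mathcal D&=\big(1,\ Ee_0,\ -\Gamma(w)(Ee_0,E\,\cdot)+E\Lambda(\tau)\big),\\
\mathcal B_x&=\big(0,\ Ex,\ -\Gamma(w)(Ex,E\,\cdot)\big),
\end{align*}
where $Ex$ means $E(0,x)$. They act on functions as first order differential operators.

Write the Taylor series of $F$ as $\sum F_n(X,\dots,X)$, with $F_n$ symmetric and $n$-linear. Let $\mathcal T_n$ be the finite set of plane rooted trees with $n$ leaves in which each internal vertex has at least two children. For $\mathfrak t\in\mathcal T_n$, let $|\mathfrak t|$ be the number of internal vertices. Define $F_{\mathfrak t}(w)$ by placing $w$ at each leaf and applying $F_m$ at each vertex with $m$ children.

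\textbf{Theorem 3}. The terms of degree $n$ in the Taylor series of $F$ and $G$ are
\begin{align}
F_n(X,\dots,X)&=\sum_{i+j=n}\frac{h^i}{i!\,j!}\,(\mathcal D^i\mathcal B_x^{\,j}w)(\tau_0,0,\mathbf 1),\label{Fn}\\
G_n(w)&=\sum_{\mathfrak t\in\mathcal T_n}(-1)^{|\mathfrak t|}F_{\mathfrak t}(w),\label{Gn}
\end{align}
where $\mathbf 1$ is the identity matrix.

\textbf{Proof.} By Eq.~\eqref{FW}, the flow of $\mathcal D$ for time $h$ carries $(\tau_0,0,\mathbf1)$ to the event $\sigma(\tau_0+h)$ with its tetrad. The flow of $\mathcal B_x$ for unit time then follows the normal geodesic to $F(h,x)$. Taylor's formula for the two flows gives Eq.~\eqref{Fn}. In particular $F_1=\mathbf1$, so $F(G(w))=w$ reads $G=w-\sum_{m\geq2}F_m(G,\dots,G)$ as formal series. This determines each $G_n$ from terms of lower degree. Removing the root of each tree shows that the sums in Eq.~\eqref{Gn} obey the same recursion. $\blacksquare$

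For example, with $w=(w^0,\vec w)$,
\[
G_2(w)=\tfrac12\Gamma(0)(w,w)-\big(w^0\,a\cdot\vec w,\ \tfrac12(w^0)^2a\big).
\]

To estimate the remainders we use Cauchy's method of majorants, in a form that needs bounds on only finitely many derivatives. Give $\mathbb R^4$ the norm $\|w\|=|w^0|+|\vec w|$, and give multilinear maps the corresponding operator norms. Note that $\|\Lambda\|=|a|$.

Suppose that the chart contains $\{\|w\|<\rho\}$ and that $I$ contains $(\tau_0-\delta,\tau_0+\delta)$. Let $\mu$ and $\alpha$ be power series with nonnegative coefficients, convergent on $[0,\rho)$ and $[0,\delta)$ respectively. We assume that, for some $1\leq N\leq\infty$ and all $\|w\|<\rho$, $|h|<\delta$,
\begin{equation}\label{hyp}
\begin{aligned}
\|D^m\Gamma(w)\|&\leq\mu^{(m)}(\|w\|), &&0\leq m\leq N,\\
|a^{(m)}(\tau_0+h)|&\leq\alpha^{(m)}(|h|), &&0\leq m<N.
\end{aligned}
\end{equation}
For finite $N$ and relatively compact domains this is no restriction: take $\mu(z)=\sum_{m\leq N}z^m\sup\|D^m\Gamma\|/m!$, and similarly for $\alpha$. If $\Gamma$ and $a$ are analytic on these domains, termwise differentiation shows that Eq.~\eqref{hyp} with $N=\infty$ need only be checked at $w=0$ and $h=0$.

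Define
\[
S(z)=\int_0^z\exp\Big(-\int_0^{z'}\mu\Big)dz',\qquad b(t)=\int_0^t\exp\Big(\int_0^{t'}\alpha\Big)dt'.
\]
Let $Y:[0,S(\rho))\to[0,\rho)$ be the inverse of $S$, and put
\begin{equation}\label{Psi}
\Psi(t,\xi)=Y\big(b(t)+\xi\,b'(t)\big),\qquad \varphi(t)=Y(b(t)).
\end{equation}
Choose $t_*\in(0,\delta)$ with $b(t_*)<S(\rho)$ and $\varphi'(t_*)\leq2$, and put $R_*=2t_*-\varphi(t_*)$. Let $\psi:[0,R_*)\to[0,t_*)$ be the inverse of $t\mapsto2t-\varphi(t)$. Finally, for any map $k$, let $\cR_nk$ be $k$ minus its Taylor polynomial of degree $n$ at the origin.

\textbf{Theorem 4}. Assume Eq.~\eqref{hyp}. The estimates below hold for $1\leq n<N$.

(a) $F(h,x)$ is defined whenever $|h|<\delta$ and $b(|h|)+|x|\,b'(|h|)<S(\rho)$, and
\[
\|\cR_nF(h,x)\|\leq\cR_n\Psi(|h|,|x|).
\]
(b) $F$ maps $\{\|X\|<t_*\}$ diffeomorphically onto a set containing $\{\|w\|<R_*\}$. On the latter ball,
\[
\|\cR_nG(w)\|\leq\cR_n\psi(\|w\|),\qquad \|D\cR_nG(w)\|\leq(\cR_n\psi)'(\|w\|).
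\]
(c) If $N=\infty$, the series of Theorem 3 converge to $F$ and $G$ on these domains.

(d) For every $\mu$ and $\alpha$ there are a spacetime, a chart and a path satisfying Eq.~\eqref{hyp} for which (a) is an equality for all $n$ whenever $h\geq0$ and $x=(\xi,0,0)$ with $\xi\geq0$.

\textbf{Proof.} Put $\chi(t)=\varphi(t)-t$, which is $O(t^2)$. The definitions give
\begin{equation}\label{scalar}
Y''=\mu(Y)Y'^2,\qquad \varphi''=\mu(\varphi)\varphi'^2+\alpha\varphi',\qquad \psi(z)=z+\chi(\psi(z)).
\end{equation}
Hence $Y$, $\varphi$ and $\psi$ have nonnegative Taylor coefficients, as does $b$. Each is real analytic on its interval, so by Pringsheim's theorem its Taylor series represents it there. For $\psi$ we use here that $\chi'<1$ on $[0,t_*)$, which follows from the statement for $\varphi$. The series of $\Psi$ then converges on the domain in (a).

For a smooth map $k(h,x)$ and a function $K(t,\xi)$, write $k\prec K$ if
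\[
\|\partial_h^iD_x^jk(h,x)\|\leq\partial_t^i\partial_\xi^jK(|h|,|x|)\qquad(i+j\leq N)
\]
on that domain. By the Leibniz rule this relation is preserved by sums and products. It is also preserved by integration over a parameter. Comparing the chain rule expansions term by term and using Eq.~\eqref{hyp}, we see that $k\prec K$ with $K<\rho$ implies $\Gamma(k)\prec\mu(K)$.

\textit{Step 1: the path.} Let $Z(h)$ be the coordinates of $\sigma(\tau_0+h)$, and let the columns of $E(h)$ be its tetrad. Then
\[
Z=\int_0^hEe_0,\qquad E=\mathbf1+\int_0^h\big[-\Gamma(Z)(Ee_0,E\,\cdot)+E\Lambda\big].
\]
Insert on the right any pair with $Z\prec\varphi$ and $E\prec\varphi'$. By Eq.~\eqref{scalar}, the integrands are dominated through order $N-1$ by $\varphi'$ and $\varphi''$. Integration in $h$ gains one order, so the resulting pair satisfies
\begin{equation}\label{ZE}
Z-he_0\prec\varphi-t,\qquad E-\mathbf1\prec\varphi'-1,
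\end{equation}
and in particular $Z\prec\varphi$ and $E\prec\varphi'$ again. For $h$ in a compact interval, the Picard iterates starting from $(0,\mathbf1)$ therefore stay in a compact convex set on which the equations are smooth. They converge together with their derivatives, and the solution satisfies Eq.~\eqref{ZE}.

\textit{Step 2: the normal geodesics.} Their position $z$ and velocity $v$ satisfy
\[
z(s)=Z(h)+\int_0^sv,\qquad v(s)=E(h)x-\int_0^s\Gamma(z)(v,v).
\]
The function $\zeta(s)=Y(b(t)+s\xi b'(t))$ satisfies
\[
\zeta(s)=\varphi(t)+\int_0^s\zeta_s,\qquad \zeta_s(s)=\varphi'(t)\xi+\int_0^s\mu(\zeta)\zeta_s^2,
\]
and $\zeta<\rho$ for $0\leq s\leq1$. Picard iteration preserves the relations $z\prec\zeta$ and $v\prec\zeta_s$. As in Step 1, the geodesic exists in the chart up to $s=1$ and obeys them. Hence
\begin{equation}\label{dom}
\begin{split}
F-X&=(Z-he_0)+(E-\mathbf1)x-\int_0^1(1-s)\Gamma(z)(v,v)\,ds\\
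&\prec(\varphi-t)+(\varphi'-1)\xi+\int_0^1(1-s)\zeta_{ss}\,ds=\Psi-t-\xi .
\end{split}
\end{equation}
The $(n+1)$st derivative of $\theta\mapsto F(\theta h,\theta x)$ on $[0,1]$ is thus bounded in norm by that of $\theta\mapsto\Psi(\theta|h|,\theta|x|)$. The integral form of Taylor's remainder gives (a).

\textit{Step 3: the inverse.} Put $P(X)=F(X)-X$. Each Taylor coefficient of $b(t)+\xi b'(t)$ is at most the corresponding coefficient of $b(t+\xi)$. So Eq.~\eqref{dom} gives $P\prec\chi(t+\xi)$ for $\|X\|<t_*$. Splitting each argument of $D^mP$ into its time and space parts, we obtain
\[
\|D^mP(X)\|\leq\chi^{(m)}(\|X\|),\qquad 0\leq m\leq N .
\]
In particular $\|DP\|<1$ on this convex ball, so $F$ is an injective local diffeomorphism there.

For $\|w\|<R_*$, the last equation in \eqref{scalar} shows that $X\mapsto w-P(X)$ maps the closed ball of radius $\psi(\|w\|)$ into itself. It is a contraction, so $G(w)$ exists and $\|G(w)\|\leq\psi(\|w\|)$.

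Now differentiate $G+P(G)=w$ and $\psi-\chi(\psi)=z$, each $m$ times. For $2\leq m\leq N$,
\begin{align*}
(\mathbf1+DP(G))\,D^mG&=-\sum D^kP(G)\big(D^{m_1}G,\dots,D^{m_k}G\big),\\
(1-\chi'(\psi))\,\psi^{(m)}&=\sum\chi^{(k)}(\psi)\,\psi^{(m_1)}\cdots\psi^{(m_k)}.
\end{align*}
Both sums run over the partitions of the $m$ differentiations into $k\geq2$ blocks, of sizes $m_1,\dots,m_k$. For $m=1$ the right sides are $\mathbf1$ and $1$. Since $\|(\mathbf1+DP(G))^{-1}\|\leq(1-\chi'(\psi))^{-1}$, induction gives $\|D^mG(w)\|\leq\psi^{(m)}(\|w\|)$ for $m\leq N$. Taylor's formula, applied to $G$ and to $DG$, gives (b).

Part (c) follows because the scalar remainders tend to zero. Part (d) is proved in Example 1. $\blacksquare$

\textbf{Corollary 3}. Suppose that $\Gamma$ and $a$ are analytic for $\|w\|<L$ and $|h|<L$, and that $\|D^m\Gamma(0)\|$ and $|a^{(m)}(\tau_0)|$ are at most $m!/L^{m+1}$ for all $m$. Then for every $n\geq1$,
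\begin{align*}
\|\cR_nF(0,x)\|&\leq\frac L2\Big(\frac{2|x|}L\Big)^{n+1} &&\text{for }|x|<L/2,\\
\|\cR_nG(w)\|&\leq0.09\,L\Big(\frac{\|w\|}{0.15\,L}\Big)^{n+1} &&\text{for }\|w\|<0.15\,L.
\end{align*}

\textbf{Proof.} Take $L=1$ and $\mu(z)=\alpha(z)=1/(1-z)$. Then $Y(s)=1-\sqrt{1-2s}$ and $\varphi(t)=1-\sqrt{1+2\ln(1-t)}$. At $t_*=0.24$ we have $\varphi'<1.97$ and $\varphi<0.329$, so $R_*>0.15$. A series $k(z)=z+\cdots$ with nonnegative coefficients satisfies $\cR_nk(z)\leq(k(z_0)-z_0)(z/z_0)^{n+1}$ for $0\leq z\leq z_0$. Apply this with $Y(1/2)=1$ and with $\psi(0.15)<0.24$. $\blacksquare$

The same estimates give a tube radius that can be read from the \textit{a priori} connection, without solving for any geodesic.

\textbf{Corollary 4}. Let $M$ be chronological. Suppose that for every $\tau_0$ there is a chart of the form \eqref{w} containing $\{|w|<L\}$, on which the Euclidean operator norms of $\Gamma$ and $D\Gamma$ are at most $1/L$ and $1/L^2$. Then $L/4$ is a regularity scale, and
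\[
\rfw\geq\min\Big\{\frac L4\arctan\frac4{a_*L},\ \frac L{10}\Big\}.
\]

\textbf{Proof.} Take $L=1$, $N=1$ and $\mu=1/(1-z)$. Repeat Step 2 of the proof of Theorem 4 in the Euclidean norm, with initial data $z(0)=0$, $v(0)=X$ and majorant $Y(s\xi)$, $\xi=|X|$. For $|X|<1/4$ the geodesic stays in the chart, and the derivative of $\Exp(\tau_0,\cdot)$ differs from $\mathbf1$ by at most $Y'(1/4)-1=\sqrt2-1<1$. So this map is a diffeomorphism onto its image.

Along the geodesic $|v'|\leq|v|^2$, whence $|v|\leq|X|/(1-s|X|)\leq\frac43|X|$ and $\int_0^1|v|\,ds\leq\ln\frac43$. By Gronwall's inequality, parallel transport and its inverse have norm at most $4/3$. The coordinate formula for the curvature has two terms in $D\Gamma$ and two quadratic in $\Gamma$, so $|R(V,v)v|\leq4|V||v|^2$. The norm of $\cA$ is therefore at most $4(4/3)^4|X|^2\leq16|X|^2$. Now apply Corollary 1. $\blacksquare$

\textbf{6. Examples}

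Example 1 completes the proof of Theorem 4. Examples 2 and 3 test the constants and hypotheses of Sections 3 and 4. Example 4 treats exact gravitational waves, and Example 5 supplies error bounds for a chart considered in \cite{KC08}.

\textbf{Example 1}. Given $\mu$ and $\alpha$, let $\bar y^0,\dots,\bar y^3$ be inertial coordinates in Minkowski spacetime. Write $\omega(w)=w^0+w^1$, and define a chart on $|\omega|<\rho$ by
\[
\bar y^0+\bar y^1=S(\omega(w)),\qquad \bar y^0-\bar y^1=w^0-w^1,\qquad \bar y^2=w^2,\qquad \bar y^3=w^3 .
\]
Since $S''/S'=-\mu$, the connection is
\[
\Gamma(w)(v,v')=-\mu(\omega(w))\,\omega(v)\,\omega(v')\,(\tfrac12,\tfrac12,0,0).
\]
Let $\sigma$ pass through the origin at rest, with $a(\tau_0+h)=(\alpha(h),0,0)$. Because $|\omega(v)|\leq\|v\|$, Eq.~\eqref{hyp} holds with $N=\infty$.

The rapidity of $\sigma$ is $\int_0^h\alpha$. So $\bar y^0+\bar y^1$ takes the value $b(h)$ on $\sigma$, and the value $b(h)+\xi b'(h)$ at $\Phi(\tau_0+h,(\xi,0,0))$. Therefore $\omega(F(h,\xi,0,0))=\Psi(h,\xi)$. For $h,\xi\geq0$ this gives $\|\cR_nF\|\geq\cR_n\Psi$, which proves Theorem 4(d).

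In particular, the radius $L/2$ in Corollary 3 is optimal. The radius $0.15L$ is optimal to within a factor of $7$: for $\Gamma=0$ and constant $a=(1/L,0,0)$, the component $G^1=\sqrt{(L+w^1)^2-(w^0)^2}-L$ has singularities with $\|w\|=L$.

\textbf{Example 2}. Let $\sigma$ be any path with $a_*<\infty$ in Minkowski spacetime, de Sitter spacetime, or the universal cover of anti-de Sitter spacetime, with curvature $\kappa$. We claim that
\begin{equation}\label{exact}
\rfw=\ell(\kappa,a_*).
\end{equation}
Theorem 1 gives $\rfoc\geq\ell(\kappa,a_*)$. Consider the unit speed normal geodesic pointing opposite to $a(\tau)$, or in any direction if $a(\tau)=0$. Along it $\partial_\tau\Phi=c(s)E_0$, where $c$ is the function of Section 3 with $|a(\tau)|$ in place of $a_*$. Thus $\rfoc\leq\ell(\kappa,|a(\tau)|)$ for every $\tau$, and $\rfoc=\ell(\kappa,a_*)$.

In these spacetimes $\exp_p$ is a diffeomorphism on $U_p=\{V:\kappa\langle V,V\rangle<\pi^2\}$. For $\kappa=0$ its image is $M$. For $\kappa>0$ it is the set of events not causally related to the antipode of $p$. For $\kappa<0$ it is the open diamond between the first past and future refocusing points of the timelike geodesics through $p$. Each set is causally convex, so Theorem 2(b) gives Eq.~\eqref{exact}.

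For $\kappa>0$ we have $\cA V=\kappa(\langle X,X\rangle V-\langle V,X\rangle X)$, which has operator norm $\kappa|X|^2$. Hence $\iota=\kappa^{-1/2}$ is a regularity scale, and Eq.~\eqref{main} is attained whenever $a_*\iota\geq\cot(2/5)$.

\textbf{Example 3}. Identify Minkowski spacetime under translation by $(\theta,1,0,0)$, with $0\leq\theta<1$. The quotient is chronological. An observer at rest has $\rfoc=\infty$, $\rfw=1/2$ and regularity scale $\frac12\sqrt{1+\theta^2}$. So the constant $2/5$ in Theorem 2(a) cannot be replaced by one exceeding $1/\sqrt2$.

If instead we identify under $(1,0,0,0)$, then $1/2$ is a regularity scale for every inertial observer. An observer with speed $v>0$ has $\rfw=v/(2\sqrt{1-v^2})$, which can be arbitrarily small. So chronology cannot be omitted.

\textbf{Example 4}. Consider the vacuum plane wave
\[
ds^2=-2\,du\,dv+(dz^1)^2+(dz^2)^2-B_{ij}(u)z^iz^j\,du^2,
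\]
where $B$ is smooth, symmetric and trace-free. Let $k^2=\sup_u|B(u)|\in(0,\infty)$, in the operator norm. Let $\sigma$ be the geodesic $u=\tau$, $v=\tau/2$, $z=0$, $\tau\in\mathbb R$, with tetrad $e_0=\partial_u+\frac12\partial_v$, $e_i=\partial_{z^i}$ and $e_3=-\partial_u+\frac12\partial_v$. We claim that, for every such profile,
\begin{equation}\label{wave}
\frac{\pi}{2k}\leq\rfw\leq\frac{\sqrt3}{k}.
\end{equation}
The curvature is given by $\langle R(V,W)W,V\rangle=B_{ij}\nu^i\nu^j$, where $\nu^i=V^iW^u-W^iV^u$. The coefficients $\Gamma^u_{\beta\gamma}$ vanish, and the only nonzero $\Gamma^i_{\beta\gamma}$ is $\Gamma^i_{uu}$. Hence $\nu$ is constant when $V$ and $W$ are parallel transported. On $\sigma$ one finds $|\nu|\leq1$ for the orthonormal pairs occurring in Theorem 1. The spacetime is geodesically complete, so that theorem, with $\kappa=\lambda=k^2$, gives $\rfoc\geq\pi/(2k)$.

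On a geodesic from $p$ with initial velocity $V$, we have $u=u(p)+sV^u$ and $z''=-(V^u)^2Bz$. If $k|V^u|<\pi$, Wirtinger's inequality shows that $z'(0)\mapsto z(1)$ is an affine bijection. Also, $v(1)-V^v$ does not depend on $V^v$. So $\exp_p$ is a diffeomorphism from $\{k|V^u|<\pi\}$ onto the slab $k|u-u(p)|<\pi$. The slab is causally convex because $u$ is monotone on causal curves. Normal geodesics have $|V^u|=|x^3|$, so Theorem 2(b) gives the lower bound.

For the upper bound, take $x^3=0$. Along this geodesic $u=\tau$, and the field $J$ of Eq.~\eqref{Q} has $J^u=1-s$. Thus $(\cA J)^0=-(1-s)B_{ij}x^ix^j$, and Eq.~\eqref{Hint} gives $Q=1+\frac13B_{ij}(\tau)x^ix^j$. Being trace-free, $B(\tau)$ has the eigenvalue $-|B(\tau)|$. In that direction $Q$ vanishes at $|x|^2=3/|B(\tau)|$, and the Jacobian is singular there by the proof of Lemma 1(i). Taking the infimum over $\tau$ proves Eq.~\eqref{wave}.

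The size of the chart is thus fixed to within about ten percent by the peak curvature, whatever the wavelength. This confirms, for exact waves of any amplitude, the scale found for weak waves in \cite{marzlin,nesterov}.

\textbf{Example 5}. For a comoving observer in the de Sitter metric $-dt^2+e^{2kt}|d\vec y|^2$, we have $a=0$ and
\[
\Gamma(w)(v,v')=k\big(e^{2kw^0}\,\vec v\cdot\vec v\,',\ v^0\vec v\,'+v'^0\vec v\big).
\]
So $\|D^m\Gamma(0)\|\leq2^mk^{m+1}\leq m!\,(\sqrt2k)^{m+1}$, and Corollary 3 applies with $L=1/(\sqrt2k)$. The series for $G$ converges for $\|w\|\leq0.1/k$. For $\|w\|\leq0.01/k$, its cubic truncation is in error by less than $6\times10^{-6}/k$.

\textbf{7. Concluding remarks}

Theorems 3 and 4 give both transformations to any order with a guaranteed error. Theorems 1 and 2 give a tube, along the entire path, on which the coordinates exist, and Corollary 2 computes them throughout that tube. The dimension of spacetime plays no role in the proofs of the four theorems.

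The bounds in Theorem 1 and Theorem 4(a) are optimal, as is Eq.~\eqref{main} for $a_*\iota\geq\cot(2/5)$. Two constants have not been determined exactly. The best constant in Theorem 2(a) lies between $2/5$ and $1/\sqrt2$, and the best radius of convergence for $G$ under the hypotheses of Corollary 3 lies between $0.15L$ and $L$. Our results concern the existence of the chart; they do not assert that curves of constant $x$ are timelike throughout it.

\end{document}
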